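# Private and Truthful School Optimal Matchings (via Noisy Capacities)

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the theorem of Kannan, Morgenstern, Roth and Wu that approximately stable, school dominant matchings can be computed by a differentially private, and hence approximately student-truthful, mechanism. The mechanism is ordinary deferred acceptance with noisy capacities. Its analysis uses no private counters and no composition theorem: after the proposals are reordered, a student's entire influence amounts to rescaling one exponential random variable. The proof also removes the factor $\sqrt m$, where $m$ is the number of schools, from the required capacity.

## 1 Introduction

Consider a market with a set $A$ of $n$ students and a set $U$ of $m$ schools, where school $u$ has $C_u\ge 1$ seats. School-proposing deferred acceptance finds the stable matching that is best for the schools [GS62], but a student can sometimes profit by lying to it [R82].

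Kannan, Morgenstern, Roth and Wu [KMRW15] showed that this incentive nearly vanishes, for all preferences, if schools are large and may leave a few seats empty. Their mechanism publishes admission thresholds that are differentially private in the students' data. It tracks each school's enrollment with a private streaming counter, and privacy follows from a refined composition theorem applied to the partial sums inside all the counters. It needs capacities of order $\sqrt m/(\eta\alpha)$, up to logarithms, to be $\eta$-approximately truthful with an $\alpha$ fraction of empty seats.

In this paper we show that neither the counters nor the composition is needed.

### 1.1 Our Results and Techniques

Write $\odot$ for being unmatched, and $\mu(u)$ for the set of students that a matching $\mu$ assigns to $u$. The following notion is from [KMRW15].

**Definition 1.** A matching $\mu:A\to U\cup\{\odot\}$ that pairs only mutually acceptable agents is *feasible and $\alpha$-approximately stable* if, for every school $u$ and student $a$:

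1. (Feasibility) $|\mu(u)|\le C_u$.
2. (Filled seats) If $u\succ_a\mu(a)$, then $u$ prefers every student in $\mu(u)$ to $a$.
3. (Empty seats) If $u\succ_a\mu(a)$ and $u$ finds $a$ acceptable, then $|\mu(u)|\ge(1-\alpha)C_u$.

It is *stable* if this holds with $\alpha=0$.

A matching is *school dominant* if, compared with the school optimal stable matching, each school gains only students it prefers to all those it loses.

**Theorem 1 (Informal).** *A differentially private, $\eta$-approximately student-truthful algorithm computes, with high probability, a feasible, $\alpha$-approximately stable, school dominant matching whenever every school has capacity*
$$C_u=\Omega\!\left(\frac{\mathrm{polylog}(n,m,1/\eta)}{\eta\alpha}\right).$$

**Remark.** The formal version, Theorem 3, gives every guarantee in the main theorem of [KMRW15], including privacy, for a different algorithm. Because there is no factor $\sqrt m$, it also covers their second theorem, which replaces $\sqrt m$ by $\sqrt k$ for preference lists of length $k$.

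Our algorithm gives each school an independent noisy capacity for each value of its threshold. The outcome does not depend on the order in which schools move. To analyze a student $a$, we therefore let the school that currently holds her move *only when no other school can*. She then affects nothing except a sequence of tests, each with fresh noise, and the first failed test ends the whole algorithm. With the right noise, a single exponential variable decides where this happens.

## 2 Related Work

### 2.1 Incentives in Stable Matching

Immorlica and Mahdian [IM05] and Kojima and Pathak [KP09] prove that few agents can manipulate a large market when one side has short random preference lists. We work in the worst-case model of [KMRW15]. From that paper we take the definitions, the use of descending thresholds, and the idea of holding back a few seats. Azevedo and Leshno [AL16] also describe stable matchings by thresholds. The irrelevance of the order of proposals goes back to McVitie and Wilson [MW71], and Lemma 1 is the usual monotonicity argument for it.

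### 2.2 Privacy and Truthfulness

Differential privacy is due to Dwork, McSherry, Nissim and Smith [DMNS06]. McSherry and Talwar [MT07] observed that it yields approximate truthfulness, and Section 4 is the version of that observation in [KMRW15].

Running noisy tests until the first failure is the basis of the sparse vector technique [DNRRV09]. Gupta, Ligett, McSherry, Roth and Talwar [GLMRT10] showed that a person can be charged just once, at a cost of a factor $\log(1/\delta)$, if she stops mattering after one event. Our privacy calculation is an instance of their idea. Kaplan, Mansour and Stemmer [KMS21] and Ghazi et al. [GKKMS24] develop such accounting for threshold tests, and the latter use the same asymmetry between adding and deleting a person that appears in (2) below. Our noise is a reflected Gumbel variable; Durfee [D23] studies Gumbel noise in threshold tests.

These analyses charge a person for each failed test she takes part in. In deferred acceptance, a student's school may fill up and reopen many times. Our contribution is the reordering that leaves at most one such failure. We have not seen it used before.

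## 3 Preliminaries

### 3.1 Many-to-one Matching

Each student $a$ has a strict order $\succ_a$ on $U\cup\{\odot\}$. Each school $u$ ranks its acceptable students by distinct scores $\mathrm{score}(u,a)\in\{0,\dots,J\}$, higher being better, and gives score $-1$ to the others. Any rankings can be represented with $J=n-1$. As in [KMRW15], polylogarithmic factors absorb $\log J$.

Given thresholds $t\in\{0,\dots,J+1\}^m$, the *menu* of $a$ consists of $\odot$ and the schools $u$ with $\mathrm{score}(u,a)\ge t_u$. She *chooses* her favorite item $\mu^t(a)$ on the menu. The *demand* for $u$ is $d_u(t)=|\mu^t(u)|$. Raising thresholds shrinks menus, so

$$\text{if } t'\le t,\quad \mu^{t'}(a)=u\quad\text{and}\quad \mathrm{score}(u,a)\ge t_u,\quad\text{then } \mu^t(a)=u. \tag{1}$$

In particular, if $t'\le t$ and $t'_u=t_u$, then everyone who chooses $u$ at $t'$ also chooses it at $t$.

**Definition 2.** A matching $\mu$ is *school dominant* if $u$ prefers $a$ to $a'$ for every school $u$, every $a\in\mu(u)\setminus\mu^*(u)$ and every $a'\in\mu^*(u)\setminus\mu(u)$. Here $\mu^*$ is the school optimal stable matching.

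**Definition 3.** A mechanism is *$\eta$-approximately student-truthful* if, whatever the scores and the other reports, no student $a$ can raise the expectation of $v_a(\mu(a))$ by more than $\eta$ by misreporting. This must hold for every utility function $v_a:U\cup\{\odot\}\to[0,1]$ consistent with $\succ_a$.

### 3.2 Differential Privacy

A student's *record* consists of her preference order and her $m$ scores. A *database* is a list of records.

**Definition 4.** An algorithm $M$ is *$(\varepsilon,\delta)$-differentially private* if
$$\Pr[M(D)\in S]\le e^{\varepsilon}\Pr[M(D')\in S]+\delta$$
for every set $S$ of outputs and all databases $D,D'$ that differ in one record.

## 4 Private Thresholds Give Truthful Matchings

**Theorem 2** ([MT07, KMRW15])**.** *If thresholds $t$ are computed by an $(\varepsilon,\delta)$-differentially private algorithm, then the mechanism that outputs $\mu^t$ is $(\varepsilon+\delta)$-approximately student-truthful.*

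*Proof.* Let $w(t)\in[0,1]$ be the true utility of the best item on $a$'s menu at $t$. Her report does not change this function. Let $D$ contain her true report and $D'$ a false one. Truth earns $\mathbb E_D[w]$, and the lie earns at most $\mathbb E_{D'}[w]$. Integrating Definition 4 over the sets $\{w>x\}$ for $x\in[0,1]$ gives
$$\mathbb E_D[w]\ge e^{-\varepsilon}\,\mathbb E_{D'}[w]-\delta\ge \mathbb E_{D'}[w]-\varepsilon-\delta. \qquad\square$$

## 5 The Noisy Capacity Mechanism

We first describe deferred acceptance when school $u$ uses a real-valued *working capacity* $c_u(j)$ while its threshold is $j\in\{1,\dots,J+1\}$. Call $u$ *active* at $t$ if
$$t_u>0\quad\text{and}\quad d_u(t)<c_u(t_u).$$

> **Algorithm DA$(c)$.** Start with every threshold at $J+1$. While some school is active, pick one and lower its threshold by $1$. Return $t$.

The algorithm halts within $m(J+1)$ steps.

**Lemma 1.** *If no school is active at $t^*$, then every run of $\mathrm{DA}(c)$ keeps $t\ge t^*$. Consequently, the output does not depend on which active schools are picked.*

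*Proof.* Initially $t\ge t^*$. Suppose that $t\ge t^*$ and $t_u=t^*_u$. Then $d_u(t)\ge d_u(t^*)$ by (1), so $u$ is inactive at $t$ as well, and $t_u$ is not lowered. This proves the first claim. Applying it to the outputs of two runs shows that each is at least the other. $\square$

Now fix $\varepsilon,\delta,\alpha,\beta\in(0,1]$ and set
$$L=\ln\frac e\delta,\qquad \theta=1+\frac{\varepsilon}{L}\le 2,\qquad E=\log_\theta\frac{2m(J+1)}{\beta}.$$

> **Algorithm Noisy-DA.** For each school $u$ and each $j\in\{1,\dots,J+1\}$, draw an independent exponential variable $X_{u,j}$ of mean $1$. Return the output of $\mathrm{DA}(c)$ for
> $$c_u(j)=C_u-E+\log_\theta X_{u,j}.$$

**Theorem 3.** *Noisy-DA is $(\varepsilon,\delta)$-differentially private, and the induced matching mechanism is $(\varepsilon+\delta)$-approximately student-truthful. If every school has capacity*
$$C_u\ge\frac{4}{\varepsilon\alpha}\,\ln\frac e\delta\,\ln\frac{2m(J+1)}{\beta},$$
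*then with probability at least $1-\beta$ the induced matching is feasible, $\alpha$-approximately stable and school dominant.*

Theorem 1 is the case $\varepsilon=\delta=\eta/2$. The proof has two parts.

**Lemma 2.** *Noisy-DA is $(\varepsilon,\delta)$-differentially private.*

**Lemma 3.** *Let $\alpha\in[0,1]$. If $(1-\alpha)C_u\le c_u(j)\le C_u$ for all $u$ and $j$, then the output of $\mathrm{DA}(c)$ induces a feasible, $\alpha$-approximately stable, school dominant matching.*

*Proof of Lemma 2.* Let $D^1$ be a database containing student $a$, and let $D^0$ be the same database with her record deleted. Let $h(t)$ be her choice at $t$ according to that record, and let $d_u(t)$ denote demand in $D^0$. For $b\in\{0,1\}$, the demand for $u$ in $D^b$ is $d_u(t)+b\cdot\mathbf 1[h(t)=u]$.

**Reordering.** By Lemma 1, we may run the algorithm on either database as follows.

1. While some school other than $h(t)$ is active, lower the threshold of the first such school.
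2. If $h(t)=\odot$ or $t_{h(t)}=0$, halt. Otherwise *test* the school $u=h(t)$. If it is active, the test *succeeds*: lower $t_u$ and return to step 1. If not, the test *fails*: halt.

This is a valid run, since it halts exactly when no school is active. Step 1 does not depend on $b$.

The variable $X_{u,t_u}$ read by a test is read at no other time. It is not read later, because the test either lowers $t_u$ or halts. For the same reason, no earlier test read it. Finally, at every earlier moment when $u$ had this threshold, $a$ was already choosing $u$ by (1), so step 1 skipped $u$.

The output distribution is therefore unchanged if each test draws a fresh exponential variable and the array $X$ is used only in step 1. Make this change, and condition on $X$.

**One exponential variable.** The run in which all tests succeed is now deterministic, and it is the same for both values of $b$. Say it performs tests at the threshold vectors $t^1,\dots,t^r$ and ends at $t^{r+1}$. The actual run outputs $t^i$ if test $i$ is the first to fail, and $t^{r+1}$ if none fails.

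Test $i$, at school $u=h(t^i)$, succeeds exactly when its fresh variable exceeds $\theta^b\lambda_i$, where
$$\lambda_i=\theta^{\,d_u(t^i)-C_u+E}.$$
Put $\Lambda_i=\lambda_1+\dots+\lambda_i$, with $\Lambda_0=0$ and $\Lambda_{r+1}=\infty$. The first $i$ tests all succeed with probability
$$e^{-\theta^b\Lambda_i}=\Pr[\,Y/\theta^b>\Lambda_i\,],$$
where $Y$ is exponential of mean $1$. So the output on $D^b$ is distributed as $g(Y/\theta^b)$, where $g(y)=t^i$ for $\Lambda_{i-1}<y\le\Lambda_i$. The function $g$ does not depend on $b$.

**Comparing densities.** The densities of $Y$ and $Y/\theta$ are $f_0(y)=e^{-y}$ and $f_1(y)=\theta e^{-\theta y}$. We have $f_1\le\theta f_0$ everywhere. Since $(\theta-1)L=\varepsilon$, we also have $f_0\le\theta^{-1}e^{\varepsilon}f_1$ on $[0,L]$, while $\Pr[Y>L]=\delta/e$.

Write $P_D(S)$ for the probability that the output on $D$ lies in $S$. Integrating these bounds over $g^{-1}(S)$ and averaging over $X$ gives
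$$P_{D^1}(S)\le\theta\,P_{D^0}(S),\qquad P_{D^0}(S)\le\theta^{-1}e^{\varepsilon}P_{D^1}(S)+\delta/e. \tag{2}$$

If $D$ and $D'$ differ in one record, then deleting it from either gives the same $D^0$. Apply the first inequality with $D^1=D$ and the second with $D^1=D'$. As $\theta<e$,
$$P_D(S)\le\theta\,P_{D^0}(S)\le e^{\varepsilon}P_{D'}(S)+\delta. \qquad\square$$

*Proof of Lemma 3.* Let $t$ be the output and let $\mu=\mu^t$. By the definition of menus, $\mu$ pairs only mutually acceptable agents.

**Feasibility.** Demands start at $0$. The demand for $u$ rises only when $u$ lowers its own threshold, and then by at most one, because scores are distinct. Just before such a step it is less than the integer $C_u$. So it never exceeds $C_u$.

**Stability.** If $u\succ_a\mu(a)$, then $u$ is not on $a$'s menu. Hence $\mathrm{score}(u,a)<t_u$, while every student in $\mu(u)$ scores at least $t_u$. This is condition 2. If $u$ also finds $a$ acceptable, then $t_u>0$. Since $u$ is inactive, $|\mu(u)|\ge c_u(t_u)\ge(1-\alpha)C_u$. This is condition 3.

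**Dominance.** Let $\mu^*$ be the school optimal stable matching. Let $t^*_u$ be the lowest score in $\mu^*(u)$ if $|\mu^*(u)|=C_u$, and let $t_u^*=0$ otherwise. Each student $a$ has $\mu^*(a)$ on her menu at $t^*$. Any other school on that menu finds her acceptable and, under $\mu^*$, has an empty seat or a lower-scoring student. By stability she prefers neither such a school nor $\odot$ to $\mu^*(a)$. Hence $\mu^{t^*}=\mu^*$.

No school is active at $t^*$, because $t^*_u>0$ implies $d_u(t^*)=C_u\ge c_u(t^*_u)$. So $t\ge t^*$ by Lemma 1. By (1), any $a'\in\mu^*(u)\setminus\mu(u)$ has $\mathrm{score}(u,a')<t_u$, and so ranks below every student in $\mu(u)$. $\square$

*Proof of Theorem 3.* Privacy is Lemma 2, and truthfulness follows from Theorem 2.

Each of the events $X_{u,j}<\theta^{-E}$ and $X_{u,j}>\theta^{E}$ has probability at most $\theta^{-E}$. So, except with probability at most $2m(J+1)\theta^{-E}=\beta$, every $c_u(j)$ lies in $[C_u-2E,\,C_u]$. Since $\ln\theta\ge\varepsilon/(2L)$, the assumption on capacities gives $2E\le\alpha C_u$. Lemma 3 applies. $\square$

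## 6 Conclusions

Enrollment need not be tracked privately throughout deferred acceptance. Only the final thresholds are released, and they can be reached in a different order for each student whose privacy we examine. This shortens the proof and removes the polynomial dependence on the number of schools. If only incentives matter, the logarithms and the failure probability can be removed too, as Appendix A shows.

## Appendix A: Truthfulness Alone Needs Only One Random Number

This appendix is not used above, and its mechanism is not private. The counting step is in the style of the rural hospitals theorem [R86]. The conclusion is a finite relative of the fact that continuum markets have a unique stable matching for generic capacities [AL16].

**Theorem 4.** *Let $\alpha,\eta\in(0,1]$, and suppose $C_u\ge1/(\eta\alpha)$ for all $u$. Put $K=\lceil1/\eta\rceil$, draw one uniform $z\in\{0,\dots,K-1\}$, and run DA with $c_u(j)=C_u-z$. The induced matching is always feasible, $\alpha$-approximately stable and school dominant, and the mechanism is $\eta$-approximately student-truthful.*

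*Proof.* Since $z<1/\eta\le\alpha C_u$, Lemma 3 gives the claims about the matching.

Fix a student $a$ and a false report. Let $T_z$ and $F_z$ be her true utilities at shift $z$ when she reports truthfully and falsely, respectively. It suffices to show that $F_z\le T_{z-1}$ for $z\ge1$, because her expected gain is then at most $(F_0-T_{K-1})/K\le\eta$.

Suppose $F_z>T_{z-1}$. Let $t$ be the output for the true report at shift $z-1$, and let $t'$ be the output for the false report at shift $z$. Put $S=\{u:t'_u<t_u\}$. The school that $a$ obtains at $t'$ is not on her menu at $t$, so it lies in $S$. In particular, $S$ is nonempty.

Any other student who chooses a school of $S$ at $t$ also chooses a school of $S$ at $t'$. Indeed, her old choice is still on her menu, and nothing outside $S$ has been added. So $S$ enrolls at least as many students in the second run as in the first.

In the first run, each $u\in S$ ends inactive with $t_u>0$, so it enrolls at least $C_u-z+1$ students. In the second, it enrolls at most $C_u-z$, by Lemma 3 applied with capacities $C_u-z$ and $\alpha=0$. This is a contradiction. $\square$
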